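\documentclass[oneside]{amsart}
\advance\textwidth by +1.0in
\advance\oddsidemargin by -0.5in
\advance\evensidemargin by -0.5in

\newcommand{\cqd}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Lifting First Integrals from Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a polynomial vector field in the plane, over a number field, which is $p$-closed for almost every prime. Modulo $p$, and up to order $p^2$, its general solution always satisfies an algebraic relation of degree at most $\sqrt2\,p$. We show that if this degree is $o(p)$ along some sequence of primes, then the vector field has a rational first integral. The same holds if, for infinitely many primes, the general solution reduces to an algebraic function of degree prime to $p$.
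\end{abstract}

\section{Introduction}

Pereira proved in \cite{P} that, in characteristic $p$, the invariant hypersurfaces of a vector field $X$ are governed by the dependency locus of $X,X^p,X^{p^2},\ldots$. In the plane this locus is $(X\wedge X^p=0)$. When $X\wedge X^p$ vanishes identically we say that $X$ is {\it $p$-closed}, and this happens exactly when $X$ has a first integral which is not a $p$-th power, see \cite{BN}.

Ekedahl, Shepherd-Barron and Taylor \cite{EST} conjectured that these first integrals have an explanation in characteristic zero. In the plane their conjecture says that a vector field which is $p$-closed for almost every prime has a rational first integral. This case is open, and it contains the Grothendieck--Katz conjecture for linear equations of order two. The known cases restrict the geometry of the foliation: leaves with the Liouville property \cite{B}, a compact leaf \cite{L1}, a transversely affine structure \cite{L2}. Here we impose no such restriction, and ask instead how much more must be known modulo $p$.

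Let $K$ be a number field and let
$$
X=P\frac{\partial}{\partial x}+Q\frac{\partial}{\partial y},\qquad P,Q\in\OO_K[x,y],\quad P\neq0 .
$$
Put $\partial=X/P$ and $\partial_n=\partial^n/n!$. The {\it general solution} of $X$ is the series
$$
y(T)=\sum_{n\ge0}\partial_n(y)\,T^n\ \in K(x,y)[[T]] ,
$$
so that $(x+T,y(T))$ is the leaf through the generic point. Let $\p$ be a prime of $K$ above $p$, with residue field $\kappa$. A rational function is {\it $\p$-integral} if it belongs to the localization of $\OO_K[x,y]$ at $\p$. If $X$ is $p$-closed modulo an unramified $\p$ which does not divide $P$, then the first $p^2$ coefficients of $y(T)$ are $\p$-integral (Proposition \ref{divided}). We define $\delta_\p$ as the least degree of a non-zero polynomial $\Phi\in\kappa(x,y)[U,V]$ such that
$$
\Phi(x+T,y(T))\equiv0 \pmod{\p,\ T^{p^2}} .
$$
Counting coefficients gives $\delta_\p\le\sqrt2\,p$. If the whole series $y(T)$ is $\p$-integral and its reduction is algebraic, its {\it degree} is the least degree of a non-zero $\Phi$ with $\Phi(x+T,y(T))\equiv 0$ modulo $\p$.

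\begin{theorem}\label{main}
Suppose that $X$ is $p$-closed modulo almost every prime $\p$. Then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X$ has a rational first integral.
\item[(b)] $\liminf_\p\ \delta_\p/p=0$.
\item[(c)] For infinitely many $\p$, the general solution is $\p$-integral and its reduction is algebraic of degree prime to $p$.
\end{enumerate}
\end{theorem}

Thus $\delta_\p$ is either bounded or of the order of $p$, and the conjecture in the plane is equivalent to replacing the trivial bound $O(p)$ by $o(p)$ on some infinite set of primes. We do not know how to make this improvement in general, so the conjecture itself is not proved here.

Condition (c) gives a converse to Eisenstein's theorem for non-linear equations of first order. Lam and Litt \cite{LL} conjecture that integrality alone implies algebraicity. For linear equations, coprimality conditions on the reductions were studied by Esnault and Kisin \cite{EK}.

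The proof has three steps. The first, in Section \ref{leaves}, is the new one: from an approximate relation of small degree we construct a fibration modulo $\p$ which has the same local normal forms as a fibration in characteristic zero. The second, in Section \ref{tame}, extracts from these fibrations an integrating factor of bounded degree. Its argument is due to Huang, Liu and Zhang, who used it over $\mathbb C$ in their solution of the Poincar\'e problem \cite[Sections 2--4]{HLZ}; we repeat it because we need it in characteristic $p$. The third step is the known case of the conjecture for closed $1$-forms.

\section{Preliminaries}

From now on $X$ is $p$-closed modulo almost every prime. Theorem \ref{main} is not affected if we enlarge $K$ or discard finitely many primes, and we do both freely. In particular $\p$ is unramified and does not divide $P$. We write $d=\max(\deg P,\deg Q)$.

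\subsection{Derivations in characteristic $p$}

The following fact is standard, compare \cite{B}.

\begin{proposition}\label{divided}
For $n<p^2$ the operator $\partial_n$ preserves $\p$-integrality. If $n=i+pj$ with $0\le i,j<p$, then $\partial_n$ is a $p$-adic unit times $\partial^i\partial_p^{\,j}$.
\end{proposition}
\pf
Modulo $\p$ the derivation $\partial^p$ is proportional to $\partial$ and kills $x$, so it is zero. Hence $\partial_p$ preserves $\p$-integrality. The second assertion holds because $(p!)^j/n!$ is a $p$-adic unit, and it implies the first.
\cqd

\begin{definition}\rm
A power $q>1$ of $p$ is {\it admissible} for $\p$ if $\partial_n$ preserves $\p$-integrality for every $n<q$.
\end{definition}

So $p^2$ is admissible. Since
\begin{equation}\label{taylor}
g(x+T,y(T))=\sum_{n\geq0}\partial_n(g)\,T^n ,
\end{equation}
every power of $p$ is admissible when $y(T)$ is $\p$-integral.

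Admissibility does not depend on the use of $x$ as a parameter. Let $\xi$ be $\p$-integral, with $\partial\xi$ non-zero modulo $\p$. The Taylor expansions for $\partial$ and for $\partial/\partial(\xi)$ are related by the substitution $T'=\sum_{n\ge1}\partial_n(\xi)T^n$. Modulo $T^q$ this substitution is $\p$-integral with invertible linear term. Therefore the divided powers of $\partial/\partial(\xi)$ of order less than $q$ also preserve $\p$-integrality.

\subsection{Reduction of singularities}

Let $\F$ be the foliation defined by $X$. We write $K_\F$ and $N^*_\F$ for its canonical and conormal bundles. By Seidenberg's theorem \cite{S} there is an iterated blow-up $S$ of $\mathbb P^2$ on which $\F$ has reduced singularities. This means that the eigenvalues at each singular point satisfy $\lambda_1\ne0$ and $\lambda_2/\lambda_1\notin\mathbb Q_{>0}$. The next proposition is well known, see \cite{M} and \cite{RS}.

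\begin{proposition}\label{saddles}
At each singular point, $\lambda_2/\lambda_1$ is a negative rational number.
\end{proposition}
\pf
Let $v$ be a local generator of $\F$ at the singular point $z$. Modulo almost every $\p$ the zero of $v$ is isolated, so $v^p=gv$ with $g$ regular. Comparing linear parts gives $\lambda_i^p=g(z)\lambda_i$. Hence $g(z)\ne0$ and $\lambda_2/\lambda_1\in\mathbb F_p$. By Kronecker's theorem $\lambda_2/\lambda_1$ is rational.

From $[v,v^p]=0$ we get $v(g)=0$. For a formal root $h=g^{-1/(p-1)}$ we then have $(hv)^p=hv$. Thus $hv$ is semisimple, and it is diagonal in suitable formal coordinates. Its zero is isolated, so $\lambda_2\neq0$.
\cqd

\medskip

We blow up each singular point once more and keep the name $S$. The proposition remains true, and now each singular point $z$ lies on a smooth invariant curve $E=(\xi=0)$. We can choose a generator $v$ of $\F$ at $z$ with $v(\xi)=\xi$. Its other eigenvalue is $-a/b$, where $a=a_z$ and $b=b_z$ are coprime positive integers. Let $N$ be the number of singular points.

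Fix a very ample divisor $H$ on $S$, and put $\deg C=H\cdot C$. Distinct irreducible curves satisfy $C\cdot C'\le\deg C\deg C'$, and $C^2\le(\deg C)^2$. The strict transform of a plane curve of degree $\delta$ has degree at most $c_0\delta$, for some constant $c_0$. Fix also an integer $e_0\geq 0$ such that $T_S(e_0H)$ is globally generated.

All these data extend to a smooth model over $\OO_K$ with finitely many primes inverted. We arrange that the singular points modulo $\p$ are exactly the reductions of the $N$ points above, and that $p>a_z+b_z$ for every $z$.

\section{Leaves modulo $p$}\label{leaves}

In this section we fix $\p$ and an admissible $q$. We regard the reductions of $S$ and $\F$ as defined over an algebraic closure $\Omega$ of $\kappa(x,y)$. Operators defined over $\kappa$ are extended $\Omega$-linearly. The generic point $z_0=(x,y)$ is then a point of $S(\Omega)$.

\subsection{Jets of leaves}

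Let $z$ be a regular point of $\F$. On an affine neighbourhood in the model, choose a function $\xi$ and a generator $v$ of $\F$ with $v(\xi)=1$. For $n<q$ the operator $v^n/n!$ preserves the regular functions on the generic fibre, and it preserves $\p$-integrality. The model is normal, so it preserves the regular functions on the model. Reducing modulo $\p$ we obtain a ring homomorphism
$$
\tau:\OO\longrightarrow\OO[T]/(T^q),\qquad \tau(g)=\sum_{n<q}\frac{v^n(g)}{n!}\,T^n .
$$
Evaluation at $z$ gives a surjection onto $\Omega[T]/(T^q)$, that is, a subscheme $\Gamma_z\subset S$ of length $q$ supported at $z$. Another choice of $\xi$ changes $\tau$ by an invertible substitution in $T$, so it gives the same $\Gamma_z$. The jet $\Gamma_{z_0}$ is parametrized by $(x+T,y(T))$.

\begin{definition}\rm
An irreducible curve $C\subset S$ is a {\it $q$-leaf} if $\Gamma_z\subset C$ for a general point $z\in C$.
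\end{definition}

If $g$ is a local equation of a $q$-leaf, then all the coefficients of $\tau(g)$ are divisible by $g$. Hence $\Gamma_z\subset C$ for every $z\in C$ which is regular for $\F$. A $q$-leaf is invariant by $\F$, but the converse fails.

\begin{example}\rm
For $X=\frac{\partial}{\partial x}$ the curves $(y=0)$ and $(y=x^p)$ are both invariant, and they meet at a regular point. Only the first is a $p^2$-leaf. Two invariant curves through a regular point need only have contact $p$, which Bezout's theorem excludes only for degrees below $\sqrt p$. This is why we work to order $p^2$.
\end{example}

\begin{proposition}\label{existence}
If $\delta_\p\le p/(2d+3)$, then there are infinitely many $p^2$-leaves which are strict transforms of plane curves of degree at most $\delta_\p$. If $y(T)$ is $\p$-integral and its reduction is algebraic of degree $\delta$, then there are infinitely many plane curves of degree $\delta$ whose strict transforms are $q$-leaves for every $q$.
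\end{proposition}
\pf
Factor over $\Omega$ a relation of degree $\delta_\p$. Some irreducible factor $\Phi$, of degree $e$, vanishes along $\Gamma_{z_0}$ to order at least
$$
M=\lceil p^2e/\delta_\p\rceil\ \ge\ (2d+3)\,pe .
$$
Let $\partial_j$ act on the variables $U,V$, and let $1\le j\le p$. By induction on $j$ in characteristic zero, $\partial_j\Phi=\Psi_j/P^{2j-1}$ for a polynomial $\Psi_j$ of degree at most $e+2jd$. By (\ref{taylor}) and the identity $\partial_n\partial_j=\binom{n+j}{j}\partial_{n+j}$, the polynomial $\Psi_j$ vanishes along $\Gamma_{z_0}$ to order at least $M-j$. If $\Phi$ did not divide $\Psi_j$, Bezout's theorem would give
$$
(2d+2)\,pe\ \le\ M-j\ \le\ e(e+2jd)\ \le\ (2d+1)\,pe ,
$$
which is absurd. By Leibniz's rule the ideal $(\Phi)$ of $\Omega[U,V,1/P]$ is therefore stable under $\partial$ and $\partial_p$. By Proposition \ref{divided} it is stable under $\partial_n$ for every $n<p^2$. So $(\Phi=0)$ is a $p^2$-leaf through $z_0$.

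In the second case, a relation $\Phi$ of least degree is irreducible over $\Omega$. Each $\partial_n\Phi$ vanishes on the whole formal curve $(x+T,y(T))$, hence lies in $(\Phi)$. So $(\Phi=0)$ is a $q$-leaf for every $q$.

In both cases the automorphisms of $\Omega$ over $\kappa$ carry this curve to curves of the same kind and the same degree. These pass through all the points $(x+\alpha,y+\beta)$ with $\alpha,\beta\in\bar\kappa$. Such points are Zariski dense, so there are infinitely many curves.
\cqd

\subsection{Leaves of small degree}

We first describe the $q$-leaves near a singular point $z$. Let $\xi,v,a,b$ and $E$ be as in Section 2.2, and let $\m$ be the maximal ideal at $z$.

\begin{lemma}\label{grading}
Let $2\le M\le q/(a+b)$ and $A=\OO_{S,z}/\m^M$. There is a second coordinate $\eta\in A$ with the following properties, where $\xi$ has weight $b$ and $\eta$ has weight $-a$.
\begin{enumerate}
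\item The equation of a $q$-leaf other than $E$ generates a homogeneous ideal of $A$.
\item A function regular at $z$, and constant on $\Gamma_w$ for general $w\in S$, is homogeneous of weight zero in $A$.
\end{enumerate}
If every power of $p$ is admissible, the elements $\eta$ can be chosen to converge to a formal coordinate as $M\to\infty$.
\end{lemma}
\pf
Let $R$ be the local ring of the model at $z$, and let $I$ be the ideal of the singular section. For $n<q$ consider
$$
\binom vn=\frac{v(v-1)\cdots(v-n+1)}{n!}=\xi^n\,\frac{(v/\xi)^n}{n!} .
$$
The first expression shows that this operator preserves $R[1/p]$ and the powers of $IR[1/p]$. The second shows that it preserves $\p$-integrality. Since $R$ is normal and $R/I^M$ has no $p$-torsion, the operator acts on $B=(R/I^M)\otimes\Lambda$, where $\Lambda$ is the completion of $\OO_K$ at $\p$. This is a free $\Lambda$-module of finite rank, and $B\otimes_\Lambda\Omega=A$.

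The eigenvalues of $bv$ on $B[1/p]$ are the integers $bi-aj$ with $i,j\geq0$ and $i+j<M$. They lie in an interval of length less than $q$, so distinct eigenvalues are distinct modulo $q$. By Lucas' theorem, the numbers $\binom tn$ modulo $p$, for $n<q$, determine $t\in\mathbb Z_p$ modulo $q$.

The operators $\binom vn$ generate a finite commutative $\Lambda$-algebra, which is a product of local rings. By the preceding paragraph, distinct eigenvalues belong to distinct factors. Hence this algebra contains the projectors onto the generalized eigenspaces of $bv$, and $B=\bigoplus_k B_k$. As $v$ is a derivation, $B_kB_{l}\subset B_{k+l}$. We have $\xi\in B_b$. Take for $\eta$ the projection to $B_{-a}$ of an element of $I$ which lifts a primitive eigenvector of $bv$ in $I/I^2$ with eigenvalue $-a$. These projections are compatible as $M$ varies.

Away from $E$, the operators $\binom vn$ are the coefficients of the homomorphism $\tau$ attached to $\xi$, multiplied by the units $\xi^n$. So they preserve the ideal of a $q$-leaf other than $E$. The projectors then preserve it too, which proves (1). A function as in (2) is killed by $\binom vn$ for $0<n<q$. For $k\ne0$ one of these operators is invertible on $B_k$, and (2) follows.
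\cqd

\begin{lemma}{\bf (Fundamental Lemma)}\label{fundamental}
There is a constant $c$, independent of $\p$ and $q$, with the following property. Call a $q$-leaf $C$ {\rm small} if $(\deg C)^2\le q/c$. Then:
\begin{enumerate}
\item a small $q$-leaf is smooth at the regular points of $\F$;
\item two distinct small $q$-leaves do not meet at a regular point of $\F$;
\item at most two small $q$-leaves pass through each singular point of $\F$.
\end{enumerate}
\end{lemma}
\pf
We take $c$ large enough for the finitely many inequalities used below.

(1) Let $\Sigma$ be the singular scheme of $C$, defined by the first Fitting ideal of $\Omega^1_C$. Near a regular point $z$ of $\F$, the map $\tau$ extends to a $T$-linear automorphism of $\OO[T]/(T^q)$. It preserves the ideal of $C$, and therefore the ideal of $\Sigma$. If $z\in\Sigma$, it follows that $\Gamma_z\subset\Sigma$, so $\Sigma$ has length at least $q$.

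On the other hand, some section of $T_S(e_0H)$ is not tangent to $C$. Its tangency scheme with $C$ contains $\Sigma$ and has length $C^2+e_0\deg C<q$. This is a contradiction.

(2) If $C$ and $C'$ meet at a regular point $z$, both contain $\Gamma_z$. Then $q\le C\cdot C'\le q/c$, which is absurd.

(3) Apply Lemma \ref{grading} with $M=\lfloor q/(a+b)\rfloor$. Let $C\ne E$ be a small $q$-leaf through $z$, with local equation $g$. The restriction of $g$ to $E$ has order $j$, where $1\le j\le C\cdot E<M$.

Let $g'\in A$ be the component of $g$ of weight $-aj$. The ideal $(g)$ is homogeneous, so $g'=hg$ for some $h\in A$. The restriction of $g'$ to $E$ is the leading term of the restriction of $g$, so $h$ is a unit. Every monomial of negative weight is divisible by $\eta$. Therefore $g\in\eta A$.

Two such curves would have intersection number at least $\dim A/\eta A=M>q/c$. So there is at most one besides $E$.
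\cqd

\subsection{From leaves to fibrations}

\begin{definition}\rm
We say that $\F$ is a {\it tame fibration} modulo $\p$ if it is tangent to a morphism $f:S\to\mathbb P^1$ over $\Omega$, with connected fibres, which has the following form in suitable formal coordinates:
\begin{itemize}
\item $f-f(z)=\eta^n$ at each regular point $z$ of $\F$;
\item $f-f(z)=\xi^n\eta^{n'}$ at each singular point $z$, with $n/n'$ equal to $a_z/b_z$ or $b_z/a_z$.
\end{itemize}
All the exponents are required to be prime to $p$. Where $f(z)=\infty$ we read $1/f$ for $f-f(z)$.
\end{definition}

Put $c_1=\prod_z a_zb_z$. Consider a connected fibre whose reduced curve is smooth away from the singular points of $\F$, and has at each of them two branches with multiplicities in the ratio $a_z:b_z$. It has at most $N+1$ components. Let $n_i$ be their multiplicities and let $m=\gcd(n_i)$. Following a spanning tree of the dual graph, one prime at a time, we see that
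\begin{equation}\label{mult}
n_i/m\quad\mbox{divides}\quad c_1 .
\end{equation}

\begin{proposition}\label{fibration}
There is $\varepsilon>0$ such that $\F$ is a tame fibration modulo $\p$ in each of the following cases.
\begin{enumerate}
\item $\delta_\p\le\varepsilon p$.
\item $y(T)$ is $\p$-integral and its reduction is algebraic of degree $\delta$ prime to $p$.
\end{enumerate}
\end{proposition}
\pf
In case (1) take $q=p^2$ and $\varepsilon$ small. In case (2) take $q$ large. Proposition \ref{existence} gives infinitely many small $q$-leaves. After we discard finitely many, they are smooth and pairwise disjoint by the Fundamental Lemma.

Their degrees are bounded and $S$ is rational, so infinitely many of them are linearly equivalent. Two of these span a pencil without base points, $f:S\to\mathbb P^1$, and the others are fibres of $f$. Since $f$ has a smooth connected fibre, all its fibres are connected and the general one is smooth. Since infinitely many fibres are invariant, $\F$ is tangent to $f$. It remains to find the local forms.

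{\it Case (1).} The fibres have degree at most $c_0\varepsilon p$. So we may assume that every multiplicity $n$ satisfies $nc_1<p$. At a point $z$, write $f-f(z)=\prod g_i^{n_i}$ in the complete local ring, with distinct irreducible $g_i$; the unit can be absorbed because $p\nmid n_i$. Put
$$
\omega=\Big(\prod g_i\Big)\sum n_i\frac{dg_i}{g_i},\qquad\mbox{so that}\qquad df=\Big(\prod g_i^{n_i-1}\Big)\,\omega .
$$
The form $\omega$ does not vanish identically along any $g_i=0$. It does not vanish along any other curve either, because the general fibre is smooth. Hence $\omega$ generates $N^*_\F$.

Let $\mu$ be the multiplicity of $\prod g_i$ at $z$. If $\mu=1$, then $z$ is regular and $f-f(z)=\eta^n$. If $\mu\ge2$, then $\omega$ vanishes to order at least $\mu-1$. So $z$ is singular, and $\mu=2$ because the linear part of $\F$ is non-degenerate. A tangent cone $\ell^2$ would give a linear part proportional to $\ell\,d\ell$, which is degenerate. Therefore $f-f(z)=\xi^n\eta^{n'}$ and $\omega=n\eta\,d\xi+n'\xi\,d\eta$.

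Comparing eigenvalues, and exchanging $\xi$ and $\eta$ if necessary, we get $nb\equiv n'a$ modulo $p$. Both sides lie between $0$ and $p$, so they are equal.

{\it Case (2).} For $n\geq1$ the function $\partial_nf$ vanishes on infinitely many fibres, so it is zero. Thus $f$ is constant on the jets $\Gamma_w$ of every order.

At a regular point $z$ choose $v$ and coordinates $\xi,\eta_0$ centred at $z$, with $v(\xi)=1$. The formula $\rho(g)=\sum_n(-\xi)^nv^n(g)/n!$ defines an endomorphism of the complete local ring. It satisfies $\rho(\xi)=0$ and $\rho(g)\equiv g$ modulo $\xi$. Since $\rho(f)=f$, the function $f$ is a power series in the coordinate $\eta=\rho(\eta_0)$. At a singular point, Lemma \ref{grading} shows that $f$ is a power series in $\xi^a\eta^b$.

Hence (\ref{mult}) applies to every fibre. The number $m$ divides the intersection of a fibre with the pull-back of a line, which is $\delta$. So all the multiplicities are prime to $p$, and we obtain the required forms by extracting roots of units.
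\cqd

\section{Tame fibrations}\label{tame}

We now carry the argument of \cite{HLZ} over to tame fibrations. Let $f$ be such a fibration modulo $\p$, and let $D$ be the degree of its fibres.

\subsection{The components of a fibre}

The following is the inequality of \cite[Theorem 3.1]{HLZ}.

\begin{lemma}\label{hodge}
Let $C$ be a component of multiplicity $n$ of a fibre, and let $\alpha=n\deg C$. Then
$$
\alpha(D-\alpha)\ \le\ -n^2C^2\,\big(D\,K_\F\cdot H+H^2\big).
$$
\end{lemma}
\pf
Represent $H$ by a smooth curve which avoids the singular points of $\F$ and is transverse to the reduced fibre containing $C$. Let $S'$ be the normalization of $S\times_{\mathbb P^1}H$. It is irreducible, the projection $\pi:S'\to S$ is finite of degree $D$, and the diagonal gives a section $\sigma$ of $S'\to H$.

Near a point of $H$ the fibre product has equation $\eta^k=(\eta|_H)^k$ with $p\nmid k$. Normalization separates its $k$ smooth branches, and $\sigma$ lies on the branch $\eta=\eta|_H$. So $S'\to H$ is smooth along $\sigma$, and its relative tangent bundle there is the pull-back of $T_\F$. Hence $\sigma^2=-K_\F\cdot H$. The divisor $Z=\sigma-\pi^*H/D$ has degree zero on the fibres of $S'\to H$, and
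$$
Z^2=-K_\F\cdot H-H^2/D .
$$

Let $w$ run through the points of $H$ in the given fibre, and let $e_w$ be the ramification index of $f|_H$ at $w$. Put $\chi_w=1$ if $w\in C$ and $\chi_w=0$ otherwise. Then $\sum e_w=D$ and $\sum\chi_we_w=\alpha$. Let $A_w$ be the part of $\pi^*(nC)$ lying over $w$. These divisors are disjoint and $\pi_*A_w=e_wnC$. Therefore
$$
A_w^2=e_wn^2C^2,\qquad A_w\cdot\pi^*H=e_w\alpha,\qquad A_w\cdot\sigma=\chi_we_w .
$$
For $W=\sum_w(\chi_w-\alpha/D)A_w$ we obtain
$$
Z\cdot W=\frac{\alpha(D-\alpha)}{D},\qquad W^2=n^2C^2\,\frac{\alpha(D-\alpha)}{D} .
$$
By the Hodge index theorem, the intersection form is negative semi-definite on the divisors of degree zero on the fibres. So $Z^2\le0$ and $(Z\cdot W)^2\le Z^2W^2$, which gives the lemma.
\cqd

\medskip

In each fibre choose a component for which $n\deg C$ is largest, and call it {\it dominant}. Any other component has $\alpha\le D/2$. By (\ref{mult}) it also has $\alpha\ge m\deg C$ and $-n^2C^2\le Nc_1^2m^2$. Hence
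\begin{equation}\label{minor}
\deg C\le c_2\,m\qquad\mbox{if $C$ is not dominant,}
\end{equation}
where $c_2=2Nc_1^2(|K_\F\cdot H|+H^2)$.

\subsection{Integrating factors}

\begin{proposition}\label{factor}
Suppose that $\F$ is a tame fibration modulo infinitely many primes. Then either $X$ has a rational first integral, or there is a non-zero $g\in\bar K(x,y)$ with
\begin{equation}\label{twelve}
X(g)+12\,{\rm div}(X)\,g=0 .
\end{equation}
\end{proposition}
\pf
In a given degree, first integrals and non-zero solutions of (\ref{twelve}) are parametrized by schemes of finite type over $\OO_K$. Such a scheme has a point over $\bar K$ if it has points in infinitely many characteristics. So it is enough to find one or the other, with bounded degree, modulo infinitely many primes. If $D$ is bounded along a subsequence, $f$ itself will do. We assume that $D\to\infty$.

By the local forms, $df$ vanishes as a section of $N^*_\F\otimes f^*T_{\mathbb P^1}$ to order $n-1$ along a component of multiplicity $n$, and along no other curve. Number the non-reduced fibres, and let $r_k$ be the degree of the support of the $k$-th. Intersecting with $H$ gives
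\begin{equation}\label{darboux}
\sum_k(D-r_k)=2D+N_\F^*\cdot H .
\end{equation}
At most $N$ fibres are reducible, and an irreducible multiple fibre contributes at least $D/2$ to the sum. So the number of non-reduced fibres is bounded.

Pass to a subsequence along which this number is constant, and along which each $m_k$, the gcd of the multiplicities of the $k$-th fibre, is either constant or tends to infinity.
\begin{itemize}
\item If $m_k$ is constant, we may assume that the multiplicity $\nu_k$ of the dominant component is constant too. By (\ref{mult}) and (\ref{minor}) the other components have bounded degrees and multiplicities. Hence $r_k=D/\nu_k+O(1)$.
\item If $m_k\to\infty$, put $\nu_k=\infty$. Then $r_k\le D/m_k=o(D)$.
\end{itemize}
Dividing (\ref{darboux}) by $D$ and passing to the limit, we find
$$
\sum_k\Big(1-\frac1{\nu_k}\Big)=2 .
$$
It follows that every $\nu_k$ belongs to $\{1,2,3,4,6,\infty\}$. Substituting this equality back into (\ref{darboux}) shows that $r_k$ is bounded whenever $\nu_k=\infty$.

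Choose the coordinate on $\mathbb P^1$ so that the fibre at infinity is smooth, and let $t_k$ be the value of $f$ on the $k$-th fibre. Consider
$$
\theta=\frac{(df)^{\otimes12}}{\prod_k(f-t_k)^{12(1-1/\nu_k)}} ,
$$
a rational section of $(N^*_\F)^{\otimes12}$. Its order is $12(n/\nu_k-1)$ along a component of multiplicity $n$ of the $k$-th fibre, and zero along every other curve. When $\nu_k$ is finite, this order is zero on the dominant component and bounded on the others, which have bounded degree. When $\nu_k=\infty$, the order is $-12$ and the support has bounded degree. So the zeros and the poles of $\theta$ have bounded degree.

Therefore $\theta=g\,(P\,dy-Q\,dx)^{\otimes12}$ with $g$ of bounded degree. Write $df=h\,(P\,dy-Q\,dx)$. This form is closed, so $X(h)+{\rm div}(X)h=0$. Since $g/h^{12}$ is a function of $f$, the function $g$ satisfies (\ref{twelve}).
\cqd

\section{Proof of Theorem \ref{main}}

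Suppose that $X$ has a rational first integral $f=s/t$. Since $P\ne0$ we have $f_y\ne0$. The series $y(T)$ is a root of
$$
\Phi(U,V)=s(U,V)\,t(x,y)-t(U,V)\,s(x,y)
$$
at $U=x+T$. The derivative $\Phi_V(x,y)=t^2f_y$ is non-zero modulo almost every $\p$. For these primes, Hensel's lemma shows that $y(T)$ is $\p$-integral, and its reduction satisfies a relation of degree at most $\deg f$. This gives (b) and (c).

Conversely, assume (b) or (c). By Proposition \ref{fibration}, $\F$ is a tame fibration modulo infinitely many primes. By Proposition \ref{factor}, we may assume that (\ref{twelve}) has a non-zero solution $g$. Then $\F$ is defined, on a cyclic cover, by the closed form
$$
\vartheta=g^{1/12}(P\,dy-Q\,dx).
$$
In particular $\F$ is transversely affine. By \cite[Theorem A]{L2}, a transversely affine foliation of codimension one which is $p$-closed for almost every prime is algebraically integrable. This proves (a).

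The case we need can also be deduced from two older theorems, as follows.
\begin{itemize}
\item (Faltings--W\"ustholz \cite{FW}.) A closed regular $1$-form on a smooth quasi-projective variety $Y$ over $\bar{\mathbb Q}$ is the pull-back of an invariant form under a morphism $\varphi$ from $Y$ to a commutative algebraic group $G$.
\item (Bost \cite[Theorem 2.3]{B}.) A Lie subalgebra of the Lie algebra of an algebraic group over a number field is algebraic if its reduction is closed under $p$-th powers for almost every prime.
\end{itemize}
Apply the first theorem to $\vartheta$, on an open subset $Y$ of the cover. Let $\mathcal V$ be the space of invariant forms $\beta$ on $G$ with $\varphi^*\beta\wedge\vartheta=0$. Its formation commutes with reduction modulo almost every prime.

The Cartier operator $\mathcal C$ commutes with $\varphi^*$ and preserves invariant forms. For a closed form $\gamma$ and a vector field $v$ it satisfies
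$$
(\mathcal C\gamma)(v)^p=\gamma(v^p)-v^{p-1}(\gamma(v)).
$$
Applied on $Y$, where $\F$ is $p$-closed, this identity shows that $\mathcal V$ is stable under $\mathcal C$. Applied on $G$, it then shows that the annihilator of $\mathcal V$ is closed under $p$-th powers. By Bost's theorem this annihilator is the Lie algebra of an algebraic subgroup $G'$.

The map $Y\to G/G'$ is constant along the leaves. It is not constant, since $\vartheta$ is pulled back from $G/G'$. So there is a rational first integral on $Y$. The coefficients of its minimal polynomial over $\bar K(x,y)$ are first integrals of $X$, and they are not all constant.
\cqd

\medskip

The theorem can be applied to first integrals directly, with no mention of the general solution.

\begin{corollary}
Let $X$ be any polynomial vector field in the plane over $K$. Suppose that for almost every $\p$ there is a $\p$-integral rational function $f_\p$, non-constant modulo $\p$, such that
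$$
X(f_\p)\equiv0\pmod{\p^2}\qquad\mbox{and}\qquad\deg (f_\p \bmod \p)=o(p).
$$
Then $X$ has a rational first integral.
\end{corollary}
\pf
We may assume $P\neq0$. For large $p$ the reduction of $f_\p$ has degree less than $p$, so its differential is non-zero. Both $X$ and $X^p$ kill it, hence $X$ is $p$-closed. Moreover $\partial_pf_\p=\partial^{p-1}(\partial f_\p)/p!$ vanishes modulo $\p$. By Proposition \ref{divided}, so does $\partial_nf_\p$ for $0<n<p^2$.

Write the reduction of $f_\p$ as $s/t$. By (\ref{taylor}), the polynomial $s(U,V)t(x,y)-t(U,V)s(x,y)$ is a relation modulo $T^{p^2}$. Hence $\delta_\p=o(p)$, and Theorem \ref{main} applies.
\cqd

\begin{example}\rm
First integrals modulo $\p^2$ of degree $O(p)$ may exist for many primes without any algebraic reason. Take $X=x\frac{\partial}{\partial x}+\sqrt2\,y\frac{\partial}{\partial y}$, and let $p$ be split in $\mathbb Q(\sqrt2)$. By the pigeonhole principle there is a non-zero pair of integers with $|i|,|j|\le p$ and $i\equiv j\sqrt2$ modulo $\p^2$. Then $y^j/x^i$ is a first integral modulo $\p^2$, of degree at most $2p$. Its degree is not $o(p)$, since $p^2$ divides the non-zero integer $i^2-2j^2$. This vector field has no rational first integral, and it is not $p$-closed at the inert primes.
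\end{example}

\begin{example}\rm
Let $w''+a(x)w'+b(x)w=0$ be a linear equation over $K(x)$ whose $p$-curvature vanishes for almost every prime. The function $y=w'/w$ satisfies a Riccati equation, and the corresponding vector field $X$ is $p$-closed for almost every prime.

If $X$ has a rational first integral, then every such $y$ is algebraic. The Wronskian is algebraic by the case of order one \cite{CC}. The square of a solution $w$ is the Wronskian times a rational expression in three solutions of the Riccati equation, so $w$ is algebraic as well. Conversely, if all the solutions $w$ are algebraic, then $X$ has a rational first integral. By Theorem \ref{main}, the Grothendieck--Katz conjecture holds for this equation if and only if $\liminf\delta_\p/p=0$.
\end{example}

\begin{thebibliography}{HLZ}

\bibitem[B]{B} J.-B. Bost, {\it Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001), 161--221.

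\bibitem[BN]{BN} M. Brunella and M. Nicolau, {\it Sur les hypersurfaces solutions des \'equations de Pfaff}, C. R. Acad. Sci. Paris 329 (1999), 793--795.

\bibitem[CC]{CC} D. V. Chudnovsky and G. V. Chudnovsky, {\it Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. 1135, Springer, 1985, 52--100.

\bibitem[EST]{EST} T. Ekedahl, N. I. Shepherd-Barron and R. Taylor, {\it A conjecture on the existence of compact leaves of algebraic foliations}, preprint, 1999.

\bibitem[EK]{EK} H. Esnault and M. Kisin, {\it $D$-modules and finite monodromy}, arXiv:1608.06742.

\bibitem[FW]{FW} G. Faltings and G. W\"ustholz, {\it Einbettungen kommutativer algebraischer Gruppen und einige ihrer Eigenschaften}, J. reine angew. Math. 354 (1984), 175--205.

\bibitem[HLZ]{HLZ} B. Huang, K. Liu and L. Zhang, {\it The Poincar\'e problem for rational first integrals}, arXiv:2612.32200.

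\bibitem[LL]{LL} Y. H. J. Lam and D. Litt, {\it Algebraicity and integrality of solutions to differential equations}, arXiv:2501.13175.

\bibitem[L1]{L1} Y. Liu, {\it Holonomy and integrability of $p$-closed foliations}, arXiv:2608.26813.

\bibitem[L2]{L2} Y. Liu, {\it Algebraic integrability of $p$-closed corank one foliations}, arXiv:2611.39254.

\bibitem[M]{M} M. McQuillan, {\it Canonical models of foliations}, Pure Appl. Math. Q. 4 (2008), 877--1012.

\bibitem[P]{P} J. V. Pereira, {\it An analogous of Jouanolou's theorem in positive characteristic}, arXiv preprint, 2000.

\bibitem[RS]{RS} A. N. Rudakov and I. R. Shafarevich, {\it Inseparable morphisms of algebraic surfaces}, Math. USSR Izv. 10 (1976), 1205--1237.

\bibitem[S]{S} A. Seidenberg, {\it Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968), 248--269.

\end{thebibliography}

\end{document}
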